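# Short proofs of the Hausdorff–Young and Young inequalities for inclusions of simple C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakshi, Guin and Sruthymurali proved Hausdorff–Young and Young inequalities for finite-index inclusions of simple C\*-algebras. We give short, independent proofs of both, with the same constants and in full generality. The $L^1\to L^\infty$ bound for the Fourier transform follows by writing it as a row times a column. Young's inequality follows from Cauchy–Schwarz and the arithmetic–geometric mean inequality, without interpolation. We also recover the two uncertainty principles and check that the constants are attained.

## 1. Introduction

### The theorem

Let $B\subset A$ be a unital inclusion of simple C\*-algebras with a conditional expectation of index-finite type. Let $E_0:A\to B$ be the minimal expectation, with index $\delta^2=[A:B]_0$. Let $B\subset A\subset A_1\subset A_2$ be the tower of basic constructions, with Jones projections $e_1,e_2$ and dual expectations $E_1,E_2$. Put
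$$P=B'\cap A_1,\qquad Q=A'\cap A_2,\qquad D_+=B'\cap A,\qquad D_-=A'\cap A_1 .$$
These algebras lie in the finite-dimensional algebra $B'\cap A_2$, which carries the faithful tracial state $\operatorname{tr}=E_0E_1E_2$. We write $\|x\|_p=\operatorname{tr}(|x|^p)^{1/p}$, $\|x\|_\infty=\|x\|$ and $1/p+1/p'=1$.

Let $G:B'\cap A_2\to Q$ be the trace-preserving conditional expectation. The Fourier transform $\mathcal F:P\to Q$, the convolution and the rotation are defined by
$$\mathcal F(x)=\delta^3G(xe_2e_1),\qquad x*y=\mathcal F^{-1}\big(\mathcal F(y)\mathcal F(x)\big),\qquad \bar y=\big(\mathcal F^{-1}(\mathcal F(y)^*)\big)^* .$$
Let $\kappa_\pm$ be the least trace of a nonzero projection in $D_\pm$, and put $\kappa=\sqrt{\kappa_+\kappa_-}$.

**Theorem** ([BGS, Theorems 4.1 and 4.12]). *Let $x,y\in P$.*

**(A) Hausdorff–Young.** *For $2\le p\le\infty$,*
$$\|x\|_{p'}\le\|\mathcal F(x)\|_p\le(\delta/\kappa)^{1-2/p}\,\|x\|_{p'} .$$

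**(B) Young.** *For $y\ne0$ and $1\le p,q,r\le\infty$ with $\frac1p+\frac1q=1+\frac1r$,*
$$\|x*y\|_r\le\frac{\delta}{\kappa_+}\Big(\frac{\|y\|_1}{\|\bar y\|_1}\Big)^{1/r}\|x\|_p\,\|\bar y\|_q .$$

We also show that $\|\bar y\|_q=\|y\|_q$ and $\kappa_+=\kappa_-$. Thus we obtain (B) in the refined form of [BGPS], namely $\|x*y\|_r\le(\delta/\kappa_+)\|x\|_p\|y\|_q$.

### Previous work

Jiang, Liu and Wu [JLW] proved both inequalities for subfactor planar algebras, using Wenzl's formula, rank-one decompositions and interpolation. Bakshi and Gupta [BG] set up the C\*-algebraic Fourier theory, and [BGS] adapted the strategy of [JLW] to it. Bakshi, Guin, Pal and Sruthymurali [BGPS] extended (A) to higher relative commutants. They also used trace invariance of their reflection operators to remove the rotation from (B).

The most economical earlier proof of Young's inequality known to me is that of Huang, Liu and Wu [HLW]. It is axiomatic, and among subfactors it covers the irreducible ones. It constructs a positive comultiplication through the 4-box space and applies the Russo–Dye theorem. It then transfers the resulting endpoint bound by Frobenius reciprocity and interpolates in two stages. For C\*-inclusions, complete positivity of the comultiplication was proved by Bakshi, Goswami and Pal [BGP], using $A_3$ and shift operators.

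### What is new

The contribution is the two proofs. They compare with the earlier ones as follows.

| | Earlier proofs | This paper |
|---|---|---|
| $L^1\to L^\infty$ bound for $\mathcal F$ | An operator inequality for partial isometries, then a rank-one decomposition ([JLW]; [BGS, 4.2–4.6]) | One factorization, valid for every $x$ |
| Young's inequality | Endpoint bounds, rotation, Frobenius reciprocity and two stages of interpolation ([JLW], [HLW], [BGS, 4.14–4.22]) | One Cauchy–Schwarz inequality and one scalar inequality |

Everything takes place in $A_2$. The rotation plays no part in either estimate. It enters only in Section 5, to match the way the constant in (B) is written.

No lemma of [BGS] is assumed. The elementary bound (2) and special cases of the identities (5) and (8) occur there as Lemmas 4.4, 4.14 and 4.15. Quasi-basis forms of (6) occur inside computations in [BGS] and [BGP]. Each is proved below in a line or two.

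The analytic devices are classical. Reduction to positive elements by polar decomposition is familiar for completely positive maps (see [Wt]). The scalar step is the one in the textbook proof of Young's inequality on $\mathbb R^n$ [LL, Theorem 4.2].

## 2. Background

Fix a quasi-basis $\{\lambda_i\}$ for $E_0$, so that
$$a=\sum_i\lambda_iE_0(\lambda_i^*a)=\sum_iE_0(a\lambda_i)\lambda_i^*\quad(a\in A),\qquad \sum_i\lambda_i\lambda_i^*=\delta^2 .$$
We use the following standard facts of index theory [Wa, KwW, KjW], which are collected in [BG, §2]. Put $A_{-1}=B$ and $A_0=A$.

* For $k=1,2$, we have $A_k=\operatorname{span}A_{k-1}e_kA_{k-1}$, and $e_k$ commutes with $A_{k-2}$. Also $E_k(e_k)=\delta^{-2}$, and $e_kue_k=E_{k-1}(u)e_k$ for $u\in A_{k-1}$.
* We have $e_1e_2e_1=\delta^{-2}e_1$, $\ e_2e_1e_2=\delta^{-2}e_2$ and $\sum_i\lambda_ie_1\lambda_i^*=1$.
* By minimality, $\operatorname{tr}$ is a trace on $B'\cap A_2$, and $\sum_i\lambda_ic\lambda_i^*=\delta^2\operatorname{tr}(c)$ for $c\in D_+$.

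Besides elementary properties of the $p$-norms, the only other input is the noncommutative Riesz–Thorin theorem [Ko]. We use it once, for (A), in the following form.

> If a linear map $L$ between finite-dimensional C\*-algebras with faithful tracial states satisfies $\|Lx\|_\infty\le K\|x\|_1$ and $\|Lx\|_2\le\|x\|_2$ for all $x$, then $\|Lx\|_p\le K^{1-2/p}\|x\|_{p'}$ for $2\le p\le\infty$.

**The expectation $G$.** As in [BG],
$$G(u)=\delta^{-2}\sum_i\lambda_iu\lambda_i^*\qquad(u\in B'\cap A_2).\tag{1}$$
Indeed, the right side lies in $Q$, since for $a\in A$
$$\sum_i\lambda_iu\lambda_i^*a=\sum_{i,j}\lambda_iE_0(\lambda_i^*a\lambda_j)u\lambda_j^*=a\sum_j\lambda_ju\lambda_j^* .$$
It defines a unital positive $Q$-bimodule map. It preserves $\operatorname{tr}$, by the minimality identity with $c=E_1E_2(u)$. This proves (1). In particular $G(e_1)=\delta^{-2}$ and $G(P)\subset D_-$.

**The constants $\kappa_\pm$.** If $d\in D_\pm$ is positive, its top spectral projection shows that $\operatorname{tr}(d)\ge\kappa_\pm\|d\|$. Hence
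$$E_1(h)\le\frac{\operatorname{tr}(h)}{\kappa_+},\qquad G(h)\le\frac{\operatorname{tr}(h)}{\kappa_-}\qquad(0\le h\in P).\tag{2}$$

**Polar decomposition.** If $x=v|x|\in P$, then $a=v|x|^{1/2}$ and $b=|x|^{1/2}$ lie in $P$ and satisfy
$$x=ab,\qquad aa^*=|x^*|,\qquad b^*b=|x| .\tag{3}$$
The elements $x$, $|x|$ and $|x^*|$ have the same $p$-norms.

**Plancherel and inversion.** Since $E_0(\lambda_i^*)\in B$ commutes with $xe_2$ for $x\in P$, formula (1) gives
$$\mathcal F(x)e_1=\delta\sum_i\lambda_ixe_2E_0(\lambda_i^*)e_1=\delta\,xe_2e_1 .\tag{4}$$
Multiplying this identity for $u$ by the adjoint of the identity for $v$, we get
$$\mathcal F(u)\,e_1\,\mathcal F(v)^*=u\,e_2\,v^*\qquad(u,v\in P).\tag{5}$$
Take traces in (5) with $u=v$. Since $G(e_1)=E_2(e_2)=\delta^{-2}$, we obtain $\|\mathcal F(u)\|_2=\|u\|_2$.

To see that $\mathcal F$ is onto, let $w\in Q$. Since $A_2e_2=A_1e_2$, we can write $we_1e_2=ue_2$ with $u\in A_1$. Then $u=\delta^2E_2(we_1e_2)\in P$, and $\mathcal F(\delta u)=\delta^4G(we_1e_2e_1)=w$. So $\mathcal F$ is bijective, and $\mathcal F^{-1}(w)=\delta^3E_2(we_1e_2)$.

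## 3. The Hausdorff–Young inequality

Factor $x=ab$ as in (3). By (1), the Fourier transform is a row times a column:
$$\mathcal F(x)=\delta\sum_i(\lambda_ia)\,(be_2e_1\lambda_i^*).$$
The inequality $\|\sum r_ic_i\|^2\le\|\sum r_ir_i^*\|\,\|\sum c_i^*c_i\|$ therefore gives
$$\|\mathcal F(x)\|^2\le\delta^6\,\big\|G(|x^*|)\big\|\;\big\|G(e_1e_2|x|e_2e_1)\big\| .$$
By (2), $G(|x^*|)\le\|x\|_1/\kappa_-$ and $e_2|x|e_2=E_1(|x|)e_2\le(\|x\|_1/\kappa_+)\,e_2$. Since $G(e_1e_2e_1)=\delta^{-4}$, we conclude that
$$\|\mathcal F(x)\|_\infty\le\frac\delta\kappa\,\|x\|_1 .$$

Riesz–Thorin and Plancherel now give the upper bound in (A). The lower bound holds because $\operatorname{tr}$ is a state:
$$\|x\|_{p'}\le\|x\|_2=\|\mathcal F(x)\|_2\le\|\mathcal F(x)\|_p .\qquad\blacksquare$$

## 4. Young's inequality

Up to a scalar, $x*y$ is obtained by substituting $y$ for $e_1$ in $x$.

**Lemma 1.** *Let $x,y\in P$, and write $x=\sum_ka_ke_1b_k$ with $a_k,b_k\in A$. Then*
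$$x*y=\delta^{-1}\sum_ka_k\,y\,b_k .\tag{6}$$

*Proof.* By (4), $\mathcal F(u)e_1e_2=\delta^{-1}ue_2$ for all $u\in P$. Both $\mathcal F(y)$ and $e_2$ commute with $A$, so
$$\mathcal F(y)\mathcal F(x)e_1e_2=\delta^{-1}\mathcal F(y)xe_2=\delta^{-1}\sum_ka_k\mathcal F(y)e_1e_2b_k=\delta^{-2}\sum_ka_kye_2b_k .$$
Now apply $\delta^3E_2$. ∎

From (6) and $1=\sum_i\lambda_ie_1\lambda_i^*$ we read off
$$x*1=\delta E_1(x),\qquad 1*y=\delta G(y),\qquad E_1(x*y)=x*E_1(y).\tag{7}$$
For $u,v\in P$, (5) gives $\mathcal F(u)x\mathcal F(v)^*=\sum_ka_kue_2v^*b_k$. Hence (6) also yields
$$x*(uv^*)=\delta\,E_2\big(\mathcal F(u)\,x\,\mathcal F(v)^*\big).\tag{8}$$

**Proposition 2.** *Let $K=\delta/\min(\kappa_+,\kappa_-)$. For $p,q,r$ as in (B) and all $x,y\in P$,*
$$\|x*y\|_r\le K\|x\|_p\|y\|_q .$$

*Proof.* Put $s=r'$, so that $\frac1{p'}+\frac1{q'}+\frac1{s'}=1$, and define
$$T(x,y,z)=\operatorname{tr}\big((x*y)z\big).$$
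By duality, it suffices to show that $|T(x,y,z)|\le K$ when $\|x\|_p=\|y\|_q=\|z\|_s=1$. The norms are continuous in the exponent, so we may assume that $p,q,s$ are finite.

*Step 1: reduction to positive elements.* For $x_j,y_j,z_j\in P$, formula (8) gives
$$T(x_1x_2^*,\ y_1y_2^*,\ z_2^*z_1)=\delta\operatorname{tr}(\xi_1\xi_2^*),\qquad\text{where }\ \xi_j=z_j\mathcal F(y_j)x_j .$$
Thus $T\ge0$ on positive triples. Factoring $x,y,z$ as in (3) and applying Cauchy–Schwarz, we also get
$$|T(x,y,z)|^2\le T(|x^*|,|y^*|,|z|)\;T(|x|,|y|,|z^*|).$$
So we may assume that $x,y,z\ge0$.

*Step 2: one argument equal to $1$.* Let $u,v\in P$ be positive with trace $1$. By (7), (2) and the positivity of $T$,
$$\begin{aligned}
T(1,u,v)&=\delta\operatorname{tr}(G(u)v)\le\delta/\kappa_-,\\
T(u,1,v)&=\delta\operatorname{tr}(E_1(u)v)\le\delta/\kappa_+,\\
T(u,v,1)&=T(u,E_1(v),1)\le T(u,1,1)/\kappa_+=\delta/\kappa_+ .
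\end{aligned}$$

*Step 3: a scalar inequality.* For $\alpha,\beta,\gamma>0$, the weighted arithmetic–geometric mean inequality gives
$$\alpha\beta\gamma=(\beta^q\gamma^s)^{1/p'}(\alpha^p\gamma^s)^{1/q'}(\alpha^p\beta^q)^{1/s'}\le\frac{\beta^q\gamma^s}{p'}+\frac{\alpha^p\gamma^s}{q'}+\frac{\alpha^p\beta^q}{s'} .$$
This bound on $\alpha\beta\gamma$ extends by continuity to $\alpha,\beta,\gamma\ge0$.

Let $\alpha,\beta,\gamma$ run over the spectra of $x,y,z$, with spectral projections $X_\alpha,Y_\beta,Z_\gamma$. Multiply the bound by $T(X_\alpha,Y_\beta,Z_\gamma)\ge0$ and sum. By trilinearity and Step 2,
$$T(x,y,z)\le\frac{T(1,y^q,z^s)}{p'}+\frac{T(x^p,1,z^s)}{q'}+\frac{T(x^p,y^q,1)}{s'}\le K .\qquad\blacksquare$$

## 5. Matching the constant in (B)

The next lemma shows that the right side of (B) equals $K\|x\|_p\|y\|_q$, which completes the proof of the Theorem. Its first assertion is known [BG, BGPS]. We include a short proof so that nothing is imported.

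**Lemma 3.** *The rotation is a trace-preserving $*$-anti-automorphism of $P$, and it maps $D_\pm$ into $D_\mp$. Consequently $\|\bar y\|_q=\|y\|_q$ for all $q$, and $\kappa_+=\kappa_-$.*

*Proof.* By definition, the rotation is a linear bijection with $\mathcal F((\bar y)^*)=\mathcal F(y)^*$. Since $\mathcal F(1)=\delta e_2$ is self-adjoint, $\bar1=1$.

By (5), $(\bar v)^*e_2\bar u=\mathcal F(v)^*e_1\mathcal F(u)$. Together with (8), this gives
$$\operatorname{tr}\big((\bar v)^*\bar u\,x\big)=\delta^2\operatorname{tr}\big(\mathcal F(u)x\mathcal F(v)^*e_1\big)=\delta\,T(x,uv^*,e_1)\qquad(u,v,x\in P).$$
So $(\bar v)^*\bar u$ depends only on the product $uv^*$. Replacing $(u,v)$ by $(uv^*,1)$ shows that $\overline{uv^*}=(\bar v)^*\bar u$. Hence the rotation is a $*$-anti-automorphism. Taking $x=v=1$ gives $\operatorname{tr}(\bar u)=\delta^2\operatorname{tr}(G(u)e_1)=\operatorname{tr}(u)$.

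Finally, the inversion formula gives $\bar y=\delta^3E_2(e_2e_1\mathcal F(y))$.

* If $y\in D_+$, then $y$ commutes with $e_2\in Q$. So $\mathcal F(y)=\delta^3e_2G(ye_1)$ and $\bar y=\delta^2G(ye_1)\in D_-$.
* If $y\in D_-$, then $ye_2\in Q$. So $\mathcal F(y)=\delta ye_2$ and $\bar y=\delta^2E_1(e_1y)\in D_+$.

Thus every projection in $D_\pm$ is carried to a projection in $D_\mp$ of the same trace. ∎

## 6. Uncertainty principles and sharpness

For completeness we deduce the remaining main results of [BGS] by the usual arguments (compare [Hi, JLW, WW]). Let $\mathcal S(u)$ be the trace of the range projection of $u$, and let $H(h)=-\operatorname{tr}(h\log h)$.

**Corollary 4** ([BGS, Theorems 4.8 and 4.10]). *For $0\ne x\in P$,*
$$\mathcal S(x)\,\mathcal S(\mathcal F(x))\ge\kappa^2/\delta^2$$
*and*
$$\tfrac12\big(H(|\mathcal F(x)|^2)+H(|x|^2)\big)\ge-\|x\|_2^2\big(\log(\delta/\kappa)+\log\|x\|_2^2\big).$$

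*Proof.* The first inequality follows from
$$\|x\|_2^2=\|\mathcal F(x)\|_2^2\le\mathcal S(\mathcal F(x))\,\|\mathcal F(x)\|_\infty^2\le\frac{\delta^2}{\kappa^2}\,\mathcal S(\mathcal F(x))\,\|x\|_1^2\le\frac{\delta^2}{\kappa^2}\,\mathcal S(\mathcal F(x))\,\mathcal S(x)\,\|x\|_2^2 .$$

For the second we may assume $\|x\|_2=1$, since $H(ch)=cH(h)-c\operatorname{tr}(h)\log c$ for $c>0$. If $\|u\|_2=1$, the function $\varphi_u(t)=t\log\operatorname{tr}(|u|^{1/t})$ satisfies $\varphi_u(\frac12)=0$ and $\varphi_u'(\frac12)=H(|u|^2)$. By (A),
$$\varphi_{\mathcal F(x)}(\tfrac12-t)-\varphi_x(\tfrac12+t)\le2t\log(\delta/\kappa)\qquad(0<t<\tfrac12).$$
Divide by $t$ and let $t\to0$. ∎

**Remark (the constants are attained for every inclusion).** Choose a projection $f\in D_+$ of trace $\kappa$. Since $e_1fe_1=\kappa e_1$, the element $g=\kappa^{-1}fe_1f$ is a projection of trace $\delta^{-2}$. By (6), $g*g=(\delta\kappa)^{-1}g$. Hence, for all exponents in (B),
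$$\|g*g\|_r=(\delta\kappa)^{-1}\delta^{-2/r}=(\delta/\kappa)\|g\|_p\|g\|_q .$$

It also follows that $\delta\kappa\,\mathcal F(g)$ is idempotent. It has norm at most $1$ by (A), so it is a projection. Its trace is $\kappa^2$ by Plancherel. Therefore
$$\|\mathcal F(g)\|_p=(\delta\kappa)^{-1}\kappa^{2/p}=(\delta/\kappa)^{1-2/p}\|g\|_{p'} .$$
Both inequalities of Corollary 4 are also equalities at $x=g$.

## References

[BG] K. C. Bakshi and V. P. Gupta, *Lattice of intermediate subalgebras*, J. Lond. Math. Soc. (2) 104 (2021), 2082–2127.

[BGP] K. C. Bakshi, D. Goswami and B. Pal, *Weak quantum hypergroups from finite index C\*-inclusions*, arXiv:2601.12406.

[BGPS] K. C. Bakshi, S. Guin, B. Pal and Sruthymurali, *Higher reflections and entropy of canonical shifts for inclusions of C\*-algebras with finite Watatani index*, arXiv:2506.16130.

[BGS] K. C. Bakshi, S. Guin and Sruthymurali, *Fourier-theoretic inequalities for inclusions of simple C\*-algebras*, arXiv:2210.09006.

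[Hi] I. I. Hirschman, *A note on entropy*, Amer. J. Math. 79 (1957), 152–156.

[HLW] L. Huang, Z. Liu and J. Wu, *Quantum convolution inequalities on Frobenius von Neumann algebras*, arXiv:2204.04401.

[JLW] C. Jiang, Z. Liu and J. Wu, *Noncommutative uncertainty principles*, J. Funct. Anal. 270 (2016), 264–311.

[KjW] T. Kajiwara and Y. Watatani, *Jones index theory by Hilbert C\*-bimodules and K-theory*, Trans. Amer. Math. Soc. 352 (2000), 3429–3472.

[Ko] H. Kosaki, *Applications of the complex interpolation method to a von Neumann algebra: noncommutative $L^p$-spaces*, J. Funct. Anal. 56 (1984), 29–78.

[KwW] S. Kawakami and Y. Watatani, *The multiplicativity of the minimal index of simple C\*-algebras*, Proc. Amer. Math. Soc. 123 (1995), 2809–2813.

[LL] E. H. Lieb and M. Loss, *Analysis*, 2nd ed., Amer. Math. Soc., 2001.

[Wa] Y. Watatani, *Index for C\*-subalgebras*, Mem. Amer. Math. Soc. 83 (1990), no. 424.

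[Wt] J. Watrous, *Notes on super-operator norms induced by Schatten norms*, Quantum Inf. Comput. 5 (2005), 58–68.

[WW] A. Wigderson and Y. Wigderson, *The uncertainty principle: variations on a theme*, Bull. Amer. Math. Soc. 58 (2021), 225–261.
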